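\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\T}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Optimal multifrequency nonreciprocal transmission in hybrid atomic ensemble-optomechanical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine at how many frequencies a network of $N$ coupled modes can transmit light completely in one direction and not at all in the other. For passive networks whose two ports communicate only through the modes, the maximum is $\lfloor 2N/3\rfloor$ for every $N\ge4$, where coinciding frequencies count as a flat response of higher order. This is twice the number provided by the standard broadband design, a three-mode junction with a matching filter on each port. The maximum is attained, at arbitrarily prescribed frequencies, by stable networks of two cavities, one atomic ensemble and undamped mechanical modes. For a single mechanical mode we obtain the couplings and spectra in closed form and bound the effects of mechanical damping and thermal noise. We also derive upper and lower bounds, with the same exponent $2N/3$, on the smallest error attainable over a finite band. These results fix the number of modes needed for high-order isolators and circulators.
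\end{abstract}

\maketitle

\section{Introduction}\label{sec:I}

Driven optomechanical systems provide linear couplings whose strengths and phases are set by lasers \cite{Aspelmeyer}. When such couplings form a loop, the enclosed phase breaks time-reversal symmetry, and one damped auxiliary mode is enough to make the transmission between two cavities unidirectional \cite{Koch,Ranzani,Metelmann,XuLi}. Conditions for perfect nonreciprocity, meaning unit transmission forward and none backward, are known for two cavities sharing a mechanical oscillator \cite{Yan,Xia}. Berinyuy \emph{et al.} \cite{Berinyuy} added an atomic ensemble and derived such conditions for the resulting four-mode system, using a non-Hermitian coupling between the atoms and the oscillator.

These conditions hold at one probe frequency. So do the minimal networks found by automated search in Ref.~\cite{Landgraf}, which leaves bandwidth aside. In four-mode electromechanical isolators \cite{Peterson,Bernier} the isolation window is set by the mechanical linewidths, and recent work controls it by engineering the mechanical dissipation \cite{Dong}.

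The established route to a flatter response is to attach a matching filter to each port of a three-mode junction \cite{Anderson,Kord,Naaman}. Every additional order then costs three modes. The second-order circulator of Kwende \emph{et al.} \cite{Kwende}, for example, has six. Kord \emph{et al.} \cite{Kord} derived a Bode--Fano bound for a given junction with external filters, and mentioned higher-order junctions as an alternative. To our knowledge, the best performance allowed by a given number of modes with arbitrary couplings has not been determined.

Here we show that $N\ge4$ modes support at most $\lfloor2N/3\rfloor$ frequencies of perfect nonreciprocity, counted with their orders, and that this number is attained. Second order therefore needs four modes instead of six, and six modes give fourth order. The four-mode optimum is reached by the Hamiltonian of Ref.~\cite{Berinyuy} with a real atom--oscillator coupling and no gain. We further show that the exponent $2N/3$ governs the smallest possible error over a finite band.

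Section~\ref{sec:II} defines the networks and the figure of merit. Section~\ref{sec:III} treats the four-mode system, the general bound, the networks that attain it, finite bands and mechanical damping. Section~\ref{sec:IV} concludes, and two appendices contain the longer derivations.

\section{Perfect nonreciprocity at several frequencies}\label{sec:II}

\subsection{Model}

The system contains two cavity modes $a_1$ and $a_2$, the collective mode $d$ of a weakly excited atomic ensemble, and $N-3$ mechanical modes. As in Ref.~\cite{Berinyuy}, we work with linearized fluctuations under red-sideband driving and in the rotating-wave approximation. Collecting the annihilation operators in a vector $x$, the Hamiltonian is $H=x^\dagger hx$, with $h$ Hermitian and $\hbar=1$. For one mechanical mode $b$ we take the couplings of Ref.~\cite{Berinyuy},
\begin{equation}\label{eq:H4}
H=J_1a_1^\dagger a_2+|J_2|e^{i\phi}a_1^\dagger d+G_1a_1^\dagger b+G_2e^{i\theta}a_2^\dagger b+J_3d^\dagger b+\text{H.c.},
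\end{equation}
with $J_3$ real. Cavity $j$ decays into port $j$ at the amplitude rate $\kappa_j$. The ensemble and the oscillator decay at rates $f$ and $\gamma$.

Internal losses are described by a Hermitian matrix $\Gamma$. In the four-mode system $\Gamma_{dd}=f$ and $\Gamma_{bb}=\gamma$, and the imaginary coupling of Ref.~\cite{Berinyuy} corresponds to $\Gamma_{db}=\Gamma_{bd}=-\im J_3$. We call a network \emph{passive} if $\Gamma\ge0$, which in that case means $(\im J_3)^2\le\gamma f$.

\subsection{Dynamical equations}

The mean amplitudes obey
\begin{equation}\label{eq:dyn}
\dot x=-(ih+K)x+C^\dagger a^{\rm in},\qquad a^{\rm out}=a^{\rm in}-Cx,\qquad K=\Gamma+\tfrac12C^\dagger C,
\end{equation}
where $C$ is a $2\times N$ matrix. Our constructions use $Cx=(\sqrt{2\kappa_1}a_1,\sqrt{2\kappa_2}a_2)^T$ and diagonal $\Gamma$. Our general bounds allow any $C$, any $h$ and any $\Gamma\ge0$, so they include dissipative couplings through common reservoirs \cite{Metelmann}. Equation~\eqref{eq:dyn} does assume that a probe far from all resonances is reflected. Traveling-wave geometries with another background \cite{Hafezi,Hu} and switched devices \cite{Zhang} are outside its scope.

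For a probe proportional to $e^{-iyt}$, the scattering matrix is
\begin{equation}\label{eq:S}
S(y)=1-CR(y)C^\dagger,\qquad R(y)=i(y-M)^{-1},\qquad M=h-iK .
\end{equation}
The forward and backward transmission amplitudes are $\T_{12}=|S_{21}|$ and $\T_{21}=|S_{12}|$. The total damping is $\Lambda=\operatorname{Tr}K$. Equation~\eqref{eq:dyn} gives the power balance
\begin{equation}\label{eq:balance}
\|a^{\rm in}\|^2-\|a^{\rm out}\|^2=2x^\dagger\Gamma x ,
\end{equation}
so $\|S(y)\|\le1$ at real $y$ for a passive network.

We measure the departure from an ideal isolator by the error
\begin{equation}\label{eq:eps}
\epsilon(y)=\max\Big\{\T_{21}(y),\ \sqrt{1-\T_{12}^2(y)}\Big\}.
\end{equation}
Perfect nonreciprocity at $y_0$ means $\epsilon(y_0)=0$. We say that it has order $\mu$ if $\epsilon(y)=O(|y-y_0|^\mu)$, and we write $m$ for the sum of the orders over all such real frequencies. Thus $m$ counts both separate operating frequencies and flatness at a single one. The conditions of Refs.~\cite{Yan,Xia,Berinyuy} impose one zero of first order.

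\section{Results and discussion}\label{sec:III}

\subsection{Nonreciprocal transmission with four modes}\label{sec:four}

We first show that the Hamiltonian \eqref{eq:H4} allows $m=2$. Let $\gamma=0$; mechanical damping is restored in Sec.~\ref{sec:damp}. Choose any $\kappa_2>0$, $f>0$ and $y_0\ge0$, and define
\begin{equation}
\tan\xi=\sqrt{f/\kappa_2}\quad(0<\xi<\pi/2),\qquad g_A=\sqrt{\kappa_2^2+y_0^2},\qquad g_B=\sqrt{f^2+y_0^2}.
\end{equation}
The required parameters are
\begin{equation}\label{eq:cond4}
\begin{cases}
\theta=\phi=\pi/2,\quad \kappa_1=\kappa_2+f,\quad G_1=\sqrt{\kappa_2f},\\
J_1=g_A\cos\xi,\quad G_2=g_A\sin\xi,\\
|J_2|=g_B\sin\xi,\quad J_3=-g_B\cos\xi .
\end{cases}
\end{equation}

To see this, introduce the orthogonal modes $u=a_1\cos\xi+ib\sin\xi$ and $v=a_1\sin\xi-ib\cos\xi$, and put $d'=id$. Then
\begin{equation}
H=g_Aa_2^\dagger u+g_Bd'^\dagger v+iG_1u^\dagger v+\text{H.c.},\qquad \sqrt{2\kappa_1}\,a_1=\sqrt{2\kappa_2}\,u+\sqrt{2f}\,v .
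\end{equation}
Port 1 is a common reservoir for $u$ and $v$, and couples them dissipatively with strength $\sqrt{\kappa_2f}=G_1$. In the equation for $u$ this cancels the coherent coupling. With $a^{\rm mid}=a_1^{\rm in}-\sqrt{2\kappa_2}\,u$, Eq.~\eqref{eq:dyn} becomes
\begin{equation}\label{eq:cascade}
\begin{aligned}
\dot u&=-\kappa_2u-ig_Aa_2+\sqrt{2\kappa_2}\,a_1^{\rm in},&\qquad \dot a_2&=-\kappa_2a_2-ig_Au+\sqrt{2\kappa_2}\,a_2^{\rm in},\\
\dot v&=-fv-ig_Bd'+\sqrt{2f}\,a^{\rm mid},& \dot d'&=-fd'-ig_Bv,
\end{aligned}
\end{equation}
and $a_1^{\rm out}=a^{\rm mid}-\sqrt{2f}\,v$. This is a cascaded system \cite{Gardiner,Carmichael}, in which the filter $A=(u,a_2)$ feeds the filter $B=(v,d')$. The cancellation is that of Metelmann and Clerk \cite{Metelmann}, with the input waveguide itself serving as the reservoir. The drift matrix has eigenvalues $-\kappa_2\pm ig_A$ and $-f\pm ig_B$, so the system is stable.

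Filter $A$ has reflection and transmission coefficients
\begin{equation}
r_A=\frac{y_0^2-y^2}{(\kappa_2-iy)^2+g_A^2},\qquad t_A=\frac{2i\kappa_2g_A}{(\kappa_2-iy)^2+g_A^2},
\end{equation}
and those of $B$ follow on replacing $(\kappa_2,g_A)$ by $(f,g_B)$. Since $S_{21}=t_A$ and $S_{12}=r_Bt_A$,
\begin{equation}\label{eq:T4}
\T_{12}^2=\frac{4\kappa_2^2g_A^2}{(y^2-y_0^2)^2+4\kappa_2^2g_A^2},\qquad
\T_{21}^2=\T_{12}^2\,\frac{(y^2-y_0^2)^2}{(y^2-y_0^2)^2+4f^2g_B^2}.
\end{equation}
Nonreciprocity is perfect at both $y=y_0$ and $y=-y_0$. A common detuning of all modes moves this pair to any other center.

For $y_0=0$ the two frequencies merge into one of second order, with $1-\T_{12}^2\simeq y^4/4\kappa_2^4$ and $\T_{21}\le y^2/2f^2$. In this case the inequality $(y^4+4\kappa_2^4)(y^4+4f^4)\ge4y^4(\kappa_2^2+f^2)^2$ also gives $\T_{21}\le\kappa_2^2/(\kappa_2^2+f^2)$. An atomic decay rate $f=3\kappa_2$ therefore suppresses backward transmission by at least 20~dB at every detuning.

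\subsection{Influence of the number of modes}\label{sec:bound}

No choice of four-mode parameters gives a larger $m$. More generally, every passive network of the form \eqref{eq:dyn} satisfies
\begin{equation}\label{eq:main}
m\le\lfloor 2N/3\rfloor .
\end{equation}
The derivation rests on the real function
\begin{equation}\label{eq:Q}
Q(y)=|\det S|^2-|S_{12}|^2
=|S_{11}S_{22}|^2-|S_{12}|^2\big(1-|S_{21}|^2\big)-2\re\big(S_{11}S_{22}S_{12}^*S_{21}^*\big).
\end{equation}
The first column and the second row of $S$ have norm at most one, so $|S_{11}|\le\epsilon$ and $|S_{22}|\le\epsilon$. The first two terms on the right of Eq.~\eqref{eq:Q} have opposite signs and modulus at most $\epsilon^4$. The last has modulus at most $2\epsilon^3$. Hence
\begin{equation}\label{eq:cubic}
|Q(y)|\le3\epsilon(y)^3 .
\end{equation}

On the other hand, Eq.~\eqref{eq:S} gives $\det S=Z/D$ and $S_{12}=W/D$. Here $D=\det(y-M)$ and $Z=\det(y-M-iC^\dagger C)$ are monic polynomials of degree $N$, and $\deg W\le N-1$. Writing a bar for conjugation of the coefficients of a polynomial, we have
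\begin{equation}\label{eq:P}
Q=\frac{P}{D\bar D},\qquad P=Z\bar Z-W\bar W ,
\end{equation}
where $P$ is monic of degree $2N$. By Eq.~\eqref{eq:cubic}, a perfect frequency of order $\mu$ is a zero of $P$ of multiplicity at least $3\mu$. Thus $3m\le2N$, which proves Eq.~\eqref{eq:main}.

Passivity entered the count only by ensuring that both ports are matched. The bound therefore also holds with gain, provided $S_{11}$, $S_{22}$ and $S_{12}$ are required to vanish to order $\mu$, and $1-|S_{21}|^2$ to order $2\mu$.

For comparison, consider three chains of $\ell$ modes whose inner ends form a junction \cite{Naaman,Kwende}. Every path from port 2 to port 1 runs through all of the first two chains, so only the third chain contributes powers of $y$ to the cofactor $W$. Hence $\deg W=\ell$, and this architecture is limited to $m\le N/3$. Lengthening both filters in the cascade \eqref{eq:cascade} would give $m=N/2$. Reaching $2N/3$ requires another construction.

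\subsection{Conditions for optimal nonreciprocity}\label{sec:construct}

Let $m\ge3$, and prescribe real frequencies $y_1,\dots,y_m$, with repetitions indicating higher order. We construct a stable passive network of
\begin{equation}\label{eq:Nmin}
N=\lceil3m/2\rceil
\end{equation}
modes that is perfectly nonreciprocal at all of them. Its mechanical modes are undamped, and $\kappa_1=\kappa_2=f=\kappa$, where $\kappa$ can be any sufficiently large rate. If all the $y_j$ coincide, $\kappa$ is arbitrary.

Set $n=\lceil m/2\rceil$ and $\zeta=e^{2\pi i/3}$. Let $\Pi(y)=\prod_j(y-y_j)$ for even $m$, and include one more factor $y$ for odd $m$, so that $\deg\Pi=2n$. The network is specified by two polynomials $E$ and $F$ satisfying
\begin{equation}\label{eq:cond}
\begin{cases}
E\text{ is monic of degree }n,\quad \deg F\le n-2,\\
E\bar E-F\bar F=\Pi,\\
E_k=E+\zeta^kF\text{ has all its zeros in }\im y<0\quad(k=0,1,2).
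\end{cases}
\end{equation}
For odd $m$ we also require $E(0)+F(0)=0$, and $E_0$ then stands for $(E+F)/y$. Appendix~\ref{app:A} shows that such polynomials exist.

Because $\deg F\le n-2$, the three monic polynomials $E_k$ have the same next-to-leading coefficient. Its imaginary part is positive, and we call it $\kappa$. We can then write $E_k=p_k+i\kappa q_k$, with $p_k$ and $q_k$ real and monic and $\deg q_k=\deg p_k-1$. They have no common zero, since its conjugate would be one too and $E_k$ would vanish at both.

In the upper half-plane $|E_k|>|\bar E_k|$, which is equivalent to $\im(p_k/q_k)>0$. A real rational function with this property has only simple real poles with negative residues, so it has the Foster expansion \cite{Foster}
\begin{equation}\label{eq:foster}
\frac{p_k(y)}{q_k(y)}=y-\delta_k-\sum_{l=1}^{\deg q_k}\frac{g_{kl}^2}{y-\nu_{kl}},
\end{equation}
with real $\delta_k$, $\nu_{kl}$ and $g_{kl}$. These numbers are the parameters of the network. Writing $a_3=d$, we take
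\begin{equation}\label{eq:HN}
H=\sum_{k=0}^2\Big\{\delta_kc_k^\dagger c_k+\sum_l\big[\nu_{kl}b_{kl}^\dagger b_{kl}+g_{kl}(c_k^\dagger b_{kl}+b_{kl}^\dagger c_k)\big]\Big\},\qquad
c_k=\frac1{\sqrt3}\sum_{j=1}^3\zeta^{-jk}a_j .
\end{equation}
Each mechanical mode $b_{kl}$ couples with equal strength to both cavities and to the ensemble, with phase steps of $0$ or $\pm2\pi/3$. The $\delta_k$ produce detunings and direct couplings among $a_1$, $a_2$ and $d$. The number of modes is $\sum_k\deg E_k$, which is $3n$ for even $m$ and $3n-1$ for odd $m$, as stated in Eq.~\eqref{eq:Nmin}.

Since $a_1$, $a_2$ and $d$ decay at the same rate, the three sectors $k$ evolve independently. Sector $k$ has characteristic polynomial $E_k$, so the network is stable. Its reflection coefficient is
\begin{equation}
s_k=1-\frac{2i\kappa}{p_k/q_k+i\kappa}=\frac{\bar E_k}{E_k}
=\frac{(\bar E+\zeta^{-k}\bar F)(E^2-\zeta^kEF+\zeta^{2k}F^2)}{E^3+F^3}.
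\end{equation}
Regarding the atomic decay channel as a third port, we obtain the unitary matrix $S_{jl}=\frac13\sum_k\zeta^{(j-l)k}s_k$. Collecting powers of $\zeta^k$ gives
\begin{equation}\label{eq:SN}
S_{11}=\frac{\Pi E}{E^3+F^3},\qquad S_{12}=S_{31}=-\frac{\Pi F}{E^3+F^3},\qquad S_{21}=\frac{\bar FE^2+\bar EF^2}{E^3+F^3}.
\end{equation}
The first column has unit norm, and therefore
\begin{equation}\label{eq:epsN}
\epsilon(y)=\frac{|\Pi|\sqrt{|E|^2+|F|^2}}{|E^3+F^3|}.
\end{equation}
For even $m$, $E^3+F^3=E_0E_1E_2$ has no real zero. For odd $m$ it equals $yE_0E_1E_2$, and the factor $y$ cancels the extra factor in $\Pi$. In both cases $\epsilon$ vanishes at every $y_j$ to the prescribed order.

For a given $N\ge5$, the choice $m=\lfloor2N/3\rfloor$ uses at most $N$ modes, and a spare mode can be left uncoupled and damped. Together with Sec.~\ref{sec:four}, this shows that the bound \eqref{eq:main} is attained for every $N\ge4$. Replacing the ensemble by a third cavity with its own port gives a circulator of the same order.

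The decomposition of a symmetric junction into sectors goes back to Auld \cite{Auld}, and all-pass networks with a nearly constant phase difference were studied by Darlington \cite{Darlington}. What is added here is the choice $E_k=E+\zeta^kF$, which imposes all the phase conditions through the single identity in Eq.~\eqref{eq:cond}.

Table~\ref{tab:I} lists the two smallest cases with all $y_j=0$. They follow from $E=y^2+i\sqrt2\,y-1$, for which $\kappa=\sqrt2$, with $F=1$ for $N=5$ and $F=-1$ for $N=6$.

\begin{table}[ht]
\caption{Parameters $(\delta_k,\nu_{k1},g_{k1})/\kappa$ of Eq.~\eqref{eq:HN} for the maximally flat networks with five and six modes. For $N=5$, sector $0$ has no mechanical mode.}\label{tab:I}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$N$&$m$&$k=0$&$k=1$&$k=2$&$\T_{21}$ as $y\to0$\\ \hline
5&3&$\delta_0=0$&$(\sqrt3,-\sqrt3,3)/4$&$(-\sqrt3,\sqrt3,3)/4$&$\frac23|y/\kappa|^3$\\
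6&4&$(0,0,1)$&$(-\sqrt3,\sqrt3,1)/4$&$(\sqrt3,-\sqrt3,1)/4$&$2(y/\kappa)^4$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Influence of bandwidth and total damping}\label{sec:band}

A zero of high order does not by itself guarantee a useful band, so we now consider the largest error on an interval $|y|\le w$. Multiplying all rates by a constant widens any spectrum, and networks must therefore be compared at equal total damping. Let $\epsilon_N(w,\Lambda)$ be the infimum of $\max_{|y|\le w}\epsilon(y)$ over all passive $N$-mode networks with total damping $\Lambda$. Appendix~\ref{app:B} proves that
\begin{equation}\label{eq:band}
\frac23\left(\frac{Nw}{5.8\,\Lambda}\right)^{2N/3}\le\epsilon_N(w,\Lambda)\le\sqrt2\left(\frac{Nw}{\sqrt2\,\Lambda}\right)^{2N/3}.
\end{equation}
The lower bound holds for every $N$ when $Nw\le5\Lambda/14$, and it does not assume that the error vanishes anywhere. The upper bound holds for $N=6,9,12,\dots$ when $Nw\le\Lambda/14$, and is achieved by networks of the form \eqref{eq:HN}.

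The exponent $2N/3$ is thus exact for these $N$, with constants that do not depend on $N$. The lower bound at $5w$ exceeds the upper bound at $w$, because their ratio is at least $(\sqrt2/3)(5\sqrt2/5.8)^4>1$. In this range, no passive network with the same $N$ and $\Lambda$ can match the error of our design over a band five times as wide. These statements concern small errors. We do not claim that the networks of Table~\ref{tab:I} have the widest band at a moderate isolation such as 20~dB.

\subsection{Influence of mechanical damping and gain}\label{sec:damp}

Some undamped internal degree of freedom is necessary for $m\ge2$ to hold exactly. Suppose that the cavities decay only into their ports, and that $\Gamma$ is positive definite on all other modes. Drive port 1 near a perfect frequency $y_0$ of order $\mu$. By Eq.~\eqref{eq:balance}, all internal amplitudes are $O(|y-y_0|^\mu)$. Up to terms of that order, the equations for cavity 2 and for an internal mode $l$ read
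\begin{equation}
(y-h_{22}+i\kappa_2)a_2=h_{21}a_1,\qquad h_{l1}a_1+h_{l2}a_2=0 .
\end{equation}
Since $a_2(y_0)\ne0$, we have $h_{21}\ne0$. At least one $l$ has $(h_{l1},h_{l2})\ne(0,0)$, since otherwise $S$ would be unitary and $\T_{12}=\T_{21}$. The nonzero polynomial $h_{l1}(y-h_{22}+i\kappa_2)+h_{l2}h_{21}$ must then vanish to order $\mu$ at every such $y_0$. Its degree is at most one, so $m\le1$.

A small mechanical damping nevertheless has only a small effect, which we bound for the system of Sec.~\ref{sec:four}. Let $e$ be the unit vector of mode $b$, and let $R$ and $S$ refer to $\gamma=0$. Adding $\gamma ee^\dagger$ to $K$ gives
\begin{equation}\label{eq:rankone}
S_\gamma-S=\frac{\gamma\,(CRe)(e^\dagger RC^\dagger)}{1+\gamma R_{bb}},\qquad R_\gamma e=\frac{Re}{1+\gamma R_{bb}} .
\end{equation}
The identities $R+R^\dagger=2R^\dagger KR=2RKR^\dagger$ show that $\|CRe\|^2$ and $\|e^\dagger RC^\dagger\|^2$ are at most $2\re R_{bb}$. In particular $|1+\gamma R_{bb}|\ge1$.

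From $ib=u\sin\xi-v\cos\xi$ and Eq.~\eqref{eq:cascade},
\begin{equation}
R_{bb}=\chi_A\sin^2\xi+\chi_B\cos^2\xi+2G_1\chi_A\chi_B\sin\xi\cos\xi ,
\end{equation}
where $\chi_A=\frac12\sum_\pm(\kappa_2-iy\pm ig_A)^{-1}$, and $\chi_B$ is defined likewise with $f$ and $g_B$. Using $|\chi_A|\le1/\kappa_2$ and $|\chi_B|\le1/f$, we find $|R_{bb}|\le1/\kappa_2+1/f$. A mechanical bath of occupation $n_{\rm th}$ adds a total of $n_{\rm out}=2\gamma n_{\rm th}\|CR_\gamma e\|^2$ photons per unit time and bandwidth to the two outputs. At every detuning, therefore,
\begin{equation}\label{eq:robust}
\|S_\gamma-S\|\le2\gamma\Big(\frac1{\kappa_2}+\frac1f\Big),\qquad n_{\rm out}\le4\gamma n_{\rm th}\Big(\frac1{\kappa_2}+\frac1f\Big).
\end{equation}
The system stays stable, since an undamped eigenvector would have $b=0$ and would already exist at $\gamma=0$.

For example, take $y_0=0$, $f=\kappa_2$ and $\gamma=10^{-3}\kappa_2$. Equations~\eqref{eq:T4} and \eqref{eq:robust} guarantee $\T_{12}>0.99$ and $\T_{21}<0.085$ for $|y|\le0.4\kappa_2$, a band of width $800\gamma$. If the atomic decay channel is in vacuum, both outputs are also nearly free of added photons when $\gamma n_{\rm th}\ll\kappa_2,f$. By contrast, a perfect isolator that absorbs the backward signal mechanically emits the full occupation $n_{\rm th}$ from port 1, because the first row of $S$ vanishes.

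Finally, passivity matters for stability. Figure~2 of Ref.~\cite{Berinyuy} uses, in units of $\gamma$, the values $\kappa_{1,2}=2$, $f=10$, $J_1=G_{1,2}=0.5$, $|J_2|=0.01$ and $J_3=4.346i$, for which $(\im J_3)^2>\gamma f$. The diagonal blocks $(a_1,a_2)$ and $(d,b)$ of $ih+K$ form a normal matrix, with eigenvalues $2\pm0.5i$, $11.756$ and $-0.756$. The remainder has norm at most $(G_1^2+G_2^2+|J_2|^2)^{1/2}<0.71$. As it is switched on, the eigenvalues move continuously and stay within $0.71$ of this set. One of them thus keeps a negative real part, and that operating point has a growing mode for all $\theta$ and $\phi$. Passive networks cannot have such a mode.

\section{Conclusion}\label{sec:IV}

For passive networks of $N\ge4$ modes described by Eq.~\eqref{eq:dyn}, the largest number of perfectly nonreciprocal frequencies, counted with their orders, is $\lfloor2N/3\rfloor$. The limit arises because $|\det S|^2-|S_{12}|^2$ has a numerator of degree $2N$ and is cubic in the error. Hybrid atom--optomechanical networks attain it at any prescribed frequencies, with half as many modes as filter-matched junctions when $m\ge4$ is even. The same exponent controls the optimal error over a finite band.

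The constructions assume the rotating-wave approximation, cavities without internal loss, and couplings comparable to the cavity linewidths. For $N\ge5$ they also need independent control of the coupling phases of each mechanical mode. Open problems include the exact constant in Eq.~\eqref{eq:band} and the optimum when every mode has a prescribed minimum loss.

\appendix

\section{Existence of $E$ and $F$}\label{app:A}

We begin with $y_1=\dots=y_m=0$, so that $\Pi=y^{2n}$ and $n\ge2$. The Butterworth polynomials
\begin{equation}
B_2=y^2+i\sqrt2\,y-1,\qquad B_3=(y+i)(y^2+iy-1)
\end{equation}
have their zeros on the open lower half of the unit circle, and $B_\ell\bar B_\ell=1+y^{2\ell}$. Write $n=2n_2+3n_3$ with nonnegative integers $n_2$ and $n_3$, and take
\begin{equation}\label{eq:seed}
E=B_2^{n_2}B_3^{n_3},\qquad \kappa=\sqrt2\,n_2+2n_3\le n/\sqrt2 .
\end{equation}
The even polynomial $E\bar E-y^{2n}=(1+y^4)^{n_2}(1+y^6)^{n_3}-y^{2n}$ has nonnegative coefficients, constant term one, and degree at most $2n-4$. It is positive on the real axis, so it equals $F\bar F$ for some $F$ of degree at most $n-2$ with no zeros in $\im y\ge0$. The phase of $F$ is free.

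The ratio $\rho=F/E$ is analytic in $\im y\ge0$ and vanishes at infinity. On the real axis $|\rho|^2=1-y^{2n}/|E|^2$. By the maximum principle, $|\rho|<1$ throughout the closed upper half-plane, except at $y=0$ where $|\rho|=1$. Hence $E+\zeta^kF$ can vanish in that half-plane only at the origin.

For even $m$, choose $\rho(0)=1$. Then $1+\zeta^k\rho(0)\ne0$ for all $k$, and Eq.~\eqref{eq:cond} holds.

For odd $m$, choose $\rho(0)=-1$, so that only $E+F$ vanishes at the origin. This zero is simple. Otherwise $\rho=-1+cy^r+\dots$ with $c\ne0$ and $r\ge2$, and $\re(cy^r)$ would be negative along some ray in the upper half-plane, giving $|\rho|>1$ there. Thus $E_0=(E+F)/y$ has all its zeros in $\im y<0$. Rescaling and shifting the frequency gives any $\kappa$ and any common value of the $y_j$.

For general $y_j$, let $\Pi_t$ be the polynomial $\Pi$ built from the frequencies $ty_j$, with $t>0$. Keep the same $F$. As $t\to0$, the real monic polynomial $F\bar F+\Pi_t$ tends to $E\bar E$, which has no real zeros. For small $t$ it therefore equals $E^{(t)}\bar E^{(t)}$, where $E^{(t)}$ is monic, has its zeros in the lower half-plane, depends continuously on $t$ and tends to $E$.

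For odd $m$, $\Pi_t(0)=0$ implies $|E^{(t)}(0)|=|F(0)|$. We then multiply $F$ by a phase, which tends to one, so that $E^{(t)}(0)+F(0)=0$. In either case the three monic polynomials $E_k$ converge to those at $t=0$, and their zeros remain in the open lower half-plane for small $t$. Multiplying all frequencies and rates by $1/t$ moves the points $ty_j$ to $y_j$. The resulting decay rate is continuous in $t$ and diverges as $t\to0$, so it takes every sufficiently large value.

\section{Derivation of the finite-band bounds}\label{app:B}

\subsection{Lower bound}

We combine a sum rule of Bode--Fano type \cite{Fano} with a comparison of logarithmic potentials, a standard tool in rational approximation \cite{Saff}. Rational-degree bounds have also been used to find optimal mode counts for synthesizing noise spectra \cite{Xiang}.

Let $z_1,\dots,z_{2N}$ be the zeros of $P$ in Eq.~\eqref{eq:P}, and let $\lambda_1,\dots,\lambda_N$ be those of $D$. Passivity gives $\im\lambda_j\le0$, and the trace of $M$ gives $\sum_j|\im\lambda_j|=\Lambda$. For $X\to\infty$,
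\begin{equation}
\int_{-X}^X\ln|y-z|\,dy=2X\ln X-2X+\pi|\im z|+o(1).
\end{equation}
Summing over zeros and poles yields
\begin{equation}\label{eq:sumrule}
\int_{-\infty}^\infty\ln|Q|\,dy=\pi\sum_j|\im z_j|-2\pi\Lambda\ge-2\pi\Lambda .
\end{equation}
Both $|\det S|^2$ and $|S_{12}|^2$ lie in $[0,1]$, so $\ln|Q|\le0$. Let $\langle\cdot\rangle_L$ denote the average with density $L/[\pi(y^2+L^2)]$. This density is at most $1/\pi L$, and hence
\begin{equation}\label{eq:cauchy}
\langle\ln|Q|\rangle_L\ge-2\Lambda/L .
\end{equation}

Let $\langle\cdot\rangle_w$ denote the average over $[-w,w]$ with density $1/(\pi\sqrt{w^2-y^2})$. For $\im z\ge0$,
\begin{equation}
V(z)\equiv\langle\ln|y-z|\rangle_L-\langle\ln|y-z|\rangle_w=\ln|z+iL|-\ln\left|\frac{z+\sqrt{z^2-w^2}}2\right| ,
\end{equation}
where the square root behaves as $z$ at infinity. In the lower half-plane $V(z)=V(z^*)$. For real $z$, the last modulus equals $w/2$ if $|z|\le w$, and lies between $|z|/2$ and $|z|$ otherwise. If $L\ge w/2$, it follows that
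\begin{equation}\label{eq:V}
0\le V(z)\le\ln\frac{2\sqrt{w^2+L^2}}w
\end{equation}
on the real axis. The function $V$ is harmonic in the upper half-plane, continuous up to its boundary, and zero at infinity. Equation~\eqref{eq:V} therefore holds for all $z$. Consequently
\begin{equation}\label{eq:compare}
\langle\ln|Q|\rangle_L-\langle\ln|Q|\rangle_w=\sum_{j=1}^{2N}V(z_j)-2\sum_{j=1}^NV(\lambda_j)\le2N\ln\frac{2\sqrt{w^2+L^2}}w .
\end{equation}

Choose $L=\Lambda/N$. Equations~\eqref{eq:cubic}, \eqref{eq:cauchy} and \eqref{eq:compare} give
\begin{equation}
3\max_{|y|\le w}\epsilon^3\ge\exp\langle\ln|Q|\rangle_w\ge\left(\frac{Nw}{2\mathrm{e}\sqrt{\Lambda^2+N^2w^2}}\right)^{2N}.
\end{equation}
For $Nw\le5\Lambda/14$ we have $L\ge w/2$, and the denominator is less than $5.8\Lambda$. Since $3^{-1/3}>2/3$, the lower bound in Eq.~\eqref{eq:band} follows.

\subsection{Upper bound}

Let $N=3n\ge6$, and use Eq.~\eqref{eq:seed} with $\rho(0)=1$. On the real axis $|E|\ge1$ and $|\rho|\le1$, so Eq.~\eqref{eq:epsN} gives
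\begin{equation}\label{eq:up}
\epsilon(y)\le\frac{\sqrt2\,y^{2n}}{|1+\rho^3|}.
\end{equation}
We must bound the denominator on an interval that does not shrink with $n$. For this we estimate $\rho$ in the disk $|z|\le1/2$, where it is analytic.

Let $B=B_\ell$ be one of the factors of $E$. For real $y$,
\begin{equation}\label{eq:modulus}
1-|\rho|^2=\Big(\frac{y^4}{1+y^4}\Big)^{n_2}\Big(\frac{y^6}{1+y^6}\Big)^{n_3}\le\frac{y^{2\ell}}{1+y^{2\ell}},
\end{equation}
so $|\rho B|\ge1$. The rational function $1/(\rho B)$ has no poles in the closed upper half-plane. It is bounded by one on the real axis, hence also at infinity, and so throughout that half-plane. Since $|B|\le(3/2)^3$ in the disk, we obtain $8/27\le|\rho|\le1$ in its upper half.

The equality in Eq.~\eqref{eq:modulus} continues analytically to
\begin{equation}
\rho(z)\,[\rho(z^*)]^*=1-\Big(\frac{z^4}{1+z^4}\Big)^{n_2}\Big(\frac{z^6}{1+z^6}\Big)^{n_3}.
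\end{equation}
The right side has modulus at most $16/15$ in the disk. In the lower half of the disk, therefore, $|\rho|\le(16/15)(27/8)=18/5$.

Schwarz's lemma applied to $\rho-1$ now gives $|\rho(z)-1|\le46|z|/5$. For $|y|\le1/19$ this is less than $1/2$, so $|\arg\rho|<\pi/6$ and $\re\rho^3>0$. Then $|1+\rho^3|\ge1$, and Eq.~\eqref{eq:up} gives $\epsilon(y)\le\sqrt2\,y^{2n}$.

Finally, multiply all rates by $\Omega=\Lambda/3\kappa$, so that the total damping is $\Lambda$. By Eq.~\eqref{eq:seed}, $\Omega\ge\sqrt2\Lambda/N$. If $Nw\le\Lambda/14$, then $w/\Omega\le Nw/(\sqrt2\Lambda)<1/19$, and
\begin{equation}
\max_{|y|\le w}\epsilon(y)\le\sqrt2\,(w/\Omega)^{2n}\le\sqrt2\left(\frac{Nw}{\sqrt2\,\Lambda}\right)^{2N/3}.
\end{equation}
This is the upper bound in Eq.~\eqref{eq:band}.

\end{document}
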